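\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Completeness of the multi-soliton, multi-positon, multi-negaton, and multi-periodic solutions of the coupled Volterra lattice equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that each of the multi-soliton, multi-positon, multi-negaton, and multi-periodic families of the coupled Volterra lattice is complete. Every solution of the lattice, with no assumption of growth, decay or analyticity, is a locally uniform limit of non-singular members of the family, together with all time derivatives. The spectral parameters may be confined to an arbitrarily short real interval. The approximating solitons, negatons and positons can be chosen bounded on the whole space-time. The rational solutions are complete as well.
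\end{abstract}

\section{Introduction}

The Volterra lattice
\begin{equation}\label{V}
\dot u_n+u_n(u_{n+1}-u_{n-1})=0
\end{equation}
is one of the basic discrete integrable systems, and its continuous limit is the KdV equation. To discretize a coupled KdV system arising in fluid dynamics, Lou, Tong, Jia and Li \cite{Lou} introduced the coupled Volterra system
\begin{equation}\label{CV}
\begin{array}{l}
\dot a_n+a_n(a_{n+1}-a_{n-1})+\alpha b_n(b_{n+1}-b_{n-1})=0,\\[2pt]
\dot b_n+b_n(a_{n+1}-a_{n-1})+a_n(b_{n+1}-b_{n-1})=0,
\end{array}
\end{equation}
and found special solutions by function expansions. We take $\alpha<0$. Then $u_n=a_n+i\sqrt{-\alpha}\,b_n$ identifies real solutions of \eqref{CV} with complex solutions of \eqref{V}.

Zhao and Zhu \cite{ZZ} applied the Darboux transformation to the seed $u_n=1$. They obtained multi-soliton, multi-positon, multi-negaton, multi-periodic and rational solutions, and tested numerically that one of their positons has no singularity. Further Darboux and binary Darboux transformations for Volterra lattices appear in \cite{WH,MCT}. Positons and negatons go back to Matveev and his coauthors \cite{Mat,SM}, and non-singular solutions of the coupled KdV system were given in \cite{HTL}. For the complex Toda lattice, generic global regularity of algebro-geometric solutions was proved in \cite{GHT}.

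These constructions give finitely many parameters at a time, whereas a general solution of \eqref{V} on a finite block of sites contains two arbitrary functions of $t$. It is natural to ask how much of the solution space the explicit families capture. The answers we know for related equations concern restricted classes. Regular real multi-solitons with spectrum in a fixed bounded set have a compact closure consisting of reflectionless operators \cite{Mar,HMR}. Rational KdV solutions are dense in the Segal--Wilson class \cite{SW}, all of whose members are meromorphic.

The purpose of this paper is to show that, for the coupled Volterra system, each family of \cite{ZZ} by itself approximates \emph{all} solutions (Theorems \ref{main} and \ref{literal}). The approximants are non-singular for all $n$ and $t$, and their spectral parameters can be taken from any prescribed set with a positive accumulation point. For solitons, negatons and positons they can also be made globally bounded (Theorem \ref{bounded}). In particular, a bounded multi-soliton can reproduce arbitrary signals at two neighbouring sites to any accuracy.

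Section 2 constructs Darboux transformations close to the identity, of double commutation type \cite{GT}. Their tangent vectors are squared eigenfunctions, and we prove for them a completeness property in the tradition of Borg and Kaup \cite{Borg,Kaup}. Section 3 passes from this linear statement to the nonlinear one by a nearest point argument. That idea comes from infinite-dimensional control theory \cite{Led,KM}.

\section{Darboux transformation for the coupled Volterra system}

We use the Lax pair
\begin{equation}\label{lax}
\phi_{n+1}+u_n\phi_{n-1}=\lambda\phi_n,\qquad
\dot\phi_n=u_n(\lambda\phi_{n-1}-\phi_n)-\tfrac{\mu}{2}\phi_n,\qquad \mu=\lambda^2 ,
\end{equation}
with $\lambda$ near the positive axis. Its eigenfunctions are those of \cite{ZZ} multiplied by $e^{-\mu t/2}$. For the moment all functions of $t$ are meromorphic and no $u_n$ vanishes identically. An eigenfunction is determined by $(\phi_1,\phi_0)$, which obeys two linear differential equations. If $\phi_n\equiv0$ for one $n$, then $\phi_{n-1}\equiv0$, and hence $\phi=0$.

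A \emph{family} at $\mu_*>0$ is an eigenfunction that is holomorphic in $\mu$ near $\mu_*$ and non-zero at $\mu_*$. A \emph{holomorphic basis} is a pair of families that are independent at $\mu_*$. The seed $u_n=1$ has one at every $\mu_*>0$.

Let $\psi\ne0$ be an eigenfunction at $\mu_*=\lambda_*^2$. By \cite[Theorem 2.1]{ZZ}, equations \eqref{V} and \eqref{lax} are invariant under the Darboux step
\begin{equation}\label{step}
\hat u_n=u_{n-1}\frac{\psi_{n-2}\psi_{n+1}}{\psi_{n-1}\psi_n},\qquad
\hat\phi_n=\lambda\phi_n-\lambda_*\frac{\psi_n}{\psi_{n-1}}\phi_{n-1}.
\end{equation}
The step multiplies the Wronskian $\phi_n\chi_{n-1}-\phi_{n-1}\chi_n$ of two eigenfunctions at $\mu$ by $(\mu_*-\mu)\psi_n/(u_{n-1}\psi_{n-2})$. Away from $\mu_*$ it therefore maps holomorphic bases to holomorphic bases. If $(\psi,\chi)$ is a holomorphic basis at $\mu_*$ and the step uses $\psi(\mu_*)$, then $(\hat\psi/(\mu-\mu_*),\hat\chi)$ is a holomorphic basis for $\hat u$. So the step can be repeated with $\hat\psi/(\mu-\mu_*)$. When this is done $m$ times in all, we call $\mu_*$ a \emph{node} of multiplicity $m$. The next theorem is the standard confluent form of \cite[Theorem 2.1]{ZZ}.

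\begin{theorem}\label{crum}
Take distinct nodes $\mu_j$ with families $\psi_j$ and multiplicities $m_j$, and put $N=\sum m_j$. Let $W_n$ be the determinant whose columns are the Taylor coefficients at $\mu_j$, of orders $0,\dots,m_j-1$, of the vectors $(\lambda^{N-i}\psi_{j,n-i})_{i=1}^N$. Then $W_n\not\equiv0$, and the $N$ steps give
\begin{equation}\label{uN}
u_n[N]=u_{n-N}\frac{W_{n-1}W_{n+2}}{W_nW_{n+1}}.
\end{equation}
\end{theorem}

\begin{proof}
The composition $D$ of the $N$ steps has the form
$(D\phi)_n=\lambda^N\phi_n+\sum_{i=1}^N d_{i,n}\lambda^{N-i}\phi_{n-i}$,
with coefficients independent of $\mu$, and $D\psi_j=O((\mu-\mu_j)^{m_j})$. In the determinant $W'_{n+1}$ for $N+1$ steps, replace the first row by the combination $D$ of the rows. This gives $W'_{n+1}=\pm W_n\chi_n$, where $\chi\neq0$ is the eigenfunction used in the last step. Now use \eqref{step} and induction.
\end{proof}

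Solutions obtained in this way from $u_n=1$ are called \emph{Darboux solutions}. Multiplying a family by a non-vanishing holomorphic function of $\mu$ does not change $u[N]$.

Next we rewrite \eqref{uN} for even $N$. Choose $h_n\not\equiv0$ with $h_n=u_nh_{n-1}$ and $\dot h_n=-(u_n+u_{n+1})h_n$. For eigenfunctions $\phi$ at $\mu$ and $\phi'$ at $\mu'$, put
\begin{equation}\label{w}
w_n(\phi,\phi')=\frac{\lambda\phi_n\phi'_{n-1}-\lambda'\phi_{n-1}\phi'_n}{h_{n-1}},\qquad
\omega_n(\phi,\phi')=\frac{w_n(\phi,\phi')}{\mu-\mu'}.
\end{equation}
It follows from \eqref{lax} that
\begin{equation}\label{diff}
\omega_{n+1}-\omega_{n-1}=\phi_n\phi'_n/h_n ,
\end{equation}
and that $w_n$ is independent of $n$ and $t$ when $\mu=\mu'$. For a family $\psi$, the function $\omega_n(\psi(\mu),\psi(\mu'))$ is holomorphic across $\mu=\mu'$.

\begin{lemma}\label{gram}
For $2K$ simple nodes $\mu_1,\dots,\mu_K,\mu'_1,\dots,\mu'_K$ with eigenfunctions $\psi_j,\psi'_l$,
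\begin{equation}\label{utau}
u_n[2K]=u_n\frac{\tau_{n-2}\tau_{n+1}}{\tau_{n-1}\tau_n},\qquad
\tau_n=\det[\omega_n(\psi_j,\psi'_l)]_{j,l=1}^K .
\end{equation}
For $K$ double nodes the same formula holds with $\mu'_l=\mu_l$ and $\psi'_l=\psi_l$. For one node $\mu_*$ of multiplicity $2K$, it holds with the matrix of coefficients of $(\mu-\mu_*)^a(\mu'-\mu_*)^b$, $0\le a,b<K$, in $\omega_n(\psi(\mu),\psi(\mu'))$.
\end{lemma}

\begin{proof}
For $0\le p<2K$, let $E_p$ be the row $\lambda^p\psi_{n-1}$ if $p$ is odd and $\lambda^p\psi_{n-2}$ if $p$ is even. By \eqref{lax}, row $i$ of $W_n$ is $d_iE_{2K-i}$ plus a combination of the $E_p$ with $p>2K-i$. Here $d_1=d_2=1$ and $d_{i+2}=-d_i/u_{n-i-1}$, so that $\prod d_i=h_{n-2}^{-K}\prod_{l=1}^Kh_{n-2l}$.

The rows $E_p$ are $\mu^pA$ and $\mu^pB$, $0\le p<K$, with $A=\lambda\psi_{n-1}$ and $B=\psi_{n-2}$. By Okada's identity \cite{Ok}, their determinant is
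\[
\pm\prod_{j,l}(\mu_j-\mu'_l)\,\det\Big[\frac{A_jB'_l-B_jA'_l}{\mu_j-\mu'_l}\Big].
\]
(To verify it, replace the powers $\mu^p$ by the polynomials $\prod_{i\ne l}(\mu-\mu'_i)$ and clear the primed columns.) Hence
\[
W_n=\pm\prod_{j,l}(\mu_j-\mu'_l)\prod_{l=1}^Kh_{n-2l}\;\tau_{n-1}.
\]
The factors $h$ contribute $u_n/u_{n-2K}$ to \eqref{uN}, which proves \eqref{utau}. For multiple nodes, divide the last identity by the Vandermonde determinant of the $2K$ nodes and let nodes merge.
\end{proof}

We now define transformations that involve only the sites $0$ and $1$. Fix $R>0$, and let $\cA$ be the Hilbert space of power series $f=\sum f_pt^p$ with
\[
\|f\|^2=\sum_{p\ge0}(p+1)^2R^{2p}|f_p|^2<\infty .
\]
This is the analytic part of the Sobolev space $H^1$ on the circle $|t|=R$, so multiplication is continuous on $\cA$. Convergence in $\cA$ implies uniform convergence on $|t|\le R$. Put $\cH=\cA\oplus\cA$. With $x=(x_0,x_1)\in\cH$ we associate
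\[
u_0=e^{x_0},\quad u_1=e^{x_1},\quad h_0=e^{-\int_0^t(u_0+u_1)},\quad h_1=u_1h_0,\quad h_{-1}=h_0/u_0 .
\]
In the variables $X,Y$ defined by $\phi_1=X$, $\phi_{-1}=h_{-1}Y$, $\lambda\phi_0=X+h_0Y$, the time part of \eqref{lax} reads
\begin{equation}\label{akns}
\dot X=-\tfrac\mu2X+qY,\qquad \dot Y=\tfrac\mu2Y+rX,\qquad q=h_1,\quad r=-1/h_{-1}.
\end{equation}
This system makes sense for every $x\in\cH$. Let $\phi(\mu)$ correspond to its solution with $(X,Y)(0)=v\in\mathbb C^2\setminus\{0\}$. The Picard series converges in $\cA$ locally uniformly, so $X$ and $Y$ are entire in $\mu$ and continuous in $(x,v,\mu)$.

Formula \eqref{w} defines $\omega_0$ and $\omega_1$ for the pair $\phi(\mu),\phi(\mu')$. Then \eqref{diff} defines $\omega_{-2},\omega_{-1},\omega_2$. Fix $\mu_*>0$ and $K\ge1$. Let $\Omega_n$ be the $K\times K$ matrix of Taylor coefficients of $\omega_n$ at $(\mu_*,\mu_*)$, as in Lemma \ref{gram}, and let $J$ be the matrix with ones on the antidiagonal and zeros elsewhere. For small $\gamma\in\mathbb C$, put
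\begin{equation}\label{T}
T_\gamma x=x+\Big(\log\frac{\tau_{-2}\tau_1}{\tau_{-1}\tau_0},\ \log\frac{\tau_{-1}\tau_2}{\tau_0\tau_1}\Big),\qquad \tau_n=\det(\Id+\gamma J\Omega_n).
\end{equation}
The map $(x,v,\gamma)\mapsto T_\gamma x\in\cH$ is defined and continuous near every point $(x,v,0)$, and it is holomorphic in $\gamma$. The trace of $J\Omega_n$ is the coefficient of $(\mu-\mu_*)^{K-1}$ in $\omega_n(\phi(\mu),\phi(\mu))$. By \eqref{diff}, the vector $\partial_\gamma T_\gamma x|_{\gamma=0}$ is therefore the coefficient of $(\mu-\mu_*)^{K-1}$ in
\begin{equation}\label{S}
S(\mu,v)=(\rho_0-\rho_{-1},\ \rho_1-\rho_0),\qquad \rho_n=\phi_n^2/h_n .
\end{equation}

We say that $x$ \emph{represents} a solution $u$ if $u_0=e^{x_0}$ and $u_1=e^{x_1}$ on $|t|<R$.

\begin{lemma}\label{realize}
Let $x$ represent a Darboux solution $u$, and let $\gamma\neq0$ be such that each $\tau_n$ in \eqref{T} is close to $1$. There is a family $\psi$ of $u$ with $\psi(\mu_*)=\phi(\mu_*)$ and the following properties.
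\begin{itemize}
\item[(a)] Transforming $u$ by $\psi$ at the node $\mu_*$ with multiplicity $2K$ gives a solution represented by $T_\gamma x$.
\item[(b)] Transforming $u$ by $\psi$ at $2K$ simple nodes, or at $K$ double nodes, close to $\mu_*$ gives a solution represented by a point of $\cH$. This point tends to $T_\gamma x$ as the nodes tend to $\mu_*$.
\end{itemize}
\end{lemma}

\begin{proof}
The eigenfunctions of $u$ form a two-dimensional space, so every solution of \eqref{akns} comes from one of them. Let $\tilde\phi$ have an initial vector $\tilde v$ with $\det(\tilde v,v)=1$. Since $w_0=XY'-YX'$, we have $w_n(\tilde\phi,\phi)=1$ at equal values of $\mu$. Put
\[
\psi=\phi+\beta\tilde\phi,\qquad \beta(\mu)=(\mu-\mu_*)^K/\gamma .
\]
By bilinearity,
\[
\omega_n(\psi(\mu),\psi(\mu'))=\omega_n(\phi(\mu),\phi(\mu'))+\frac{\beta(\mu)-\beta(\mu')}{\mu-\mu'}+\beta(\mu)P_1+\beta(\mu')P_2,
\]
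where $P_1,P_2$ are holomorphic in $(\mu,\mu')$. The last two terms do not affect the Taylor coefficients with $a,b<K$. The Taylor matrix is thus $\Omega_n+J/\gamma$, and (a) follows from Lemma \ref{gram}.

For (b), divide the determinant \eqref{utau} by the Vandermonde determinants of the $\mu_j$ and of the $\mu'_l$. The quotient is a determinant of divided differences. For $|n|\le2$ it converges in $\cA$ to $\det(\Omega_n+J/\gamma)$.
\end{proof}

\begin{lemma}\label{complete}
For every $x\in\cH$ and $\mu_*>0$, the Taylor coefficients of $S(\mu,v)$ at $\mu_*$, taken over all $v$, span a dense subspace of $\cH$.
\end{lemma}

\begin{proof}
The products $f_-=X^2$, $g=XY$, $f_+=Y^2$ satisfy
\begin{equation}\label{sq}
\dot f_-=-\mu f_-+2qg,\qquad \dot f_+=\mu f_++2rg,\qquad \dot g=rf_-+qf_+ ,
\end{equation}
and they span all solutions of this system. The vector $S$ depends linearly on them, since
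\[
\rho_1=f_-/q,\qquad \rho_{-1}=-f_+/r,\qquad \mu\rho_0=f_-/h_0+2g+h_0f_+ .
\]
Differentiating the last formula gives
\begin{equation}\label{rho}
\dot\rho_0=-u_0(\rho_0-\rho_{-1})-u_1(\rho_1-\rho_0).
\end{equation}
We use the two solutions of \eqref{sq} for which $g(0)=-\frac12$ and $F=(f_-,f_+)$ has initial value $e=(1,0)$ or $e=(0,1)$. For both, $\rho_0(0)=0$. Hence $S=LF$, where $L$ is the bounded operator on $\cH$, independent of $\mu$, obtained by solving \eqref{rho} with $\rho_0(0)=0$. This operator is onto: to obtain $(y_0,y_1)$, take
\[
\rho_0=-\int_0^t(u_0y_0+u_1y_1),\qquad \rho_{-1}=\rho_0-y_0,\qquad \rho_1=\rho_0+y_1 .
\]
The function $F=\sum_j\mu^jF_{j,e}$ is entire in $\mu$. So a vector orthogonal to all Taylor coefficients of $S$ at $\mu_*$ is orthogonal to every $LF_{j,e}$. It remains to prove that the $F_{j,e}$ span a dense subspace.

Write $\partial^{-1}=\int_0^t$ and $\sigma=\mathrm{diag}(-1,1)$. Then \eqref{sq} becomes
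\[
F=e-\partial^{-1}(q,r)+\mu\,\partial^{-1}\sigma F+BF,\qquad
BF=2\,\partial^{-1}\big[(q,r)\,\partial^{-1}(rf_-+qf_+)\big].
\]
Thus $F_{j,e}$ is the sum over $m\ge0$ of the $\binom{j+m}{m}$ words with $j$ letters $\partial^{-1}\sigma$ and $m$ letters $B$, applied to $e-\partial^{-1}(q,r)$. A resulting term contains $j+l$ integrations, with $l=2m$ or $l=2m+1$.

On functions divisible by $t^p$, the norm of $\partial^{-1}$ is $R(p+2)/(p+1)^2$. Multiplication by $q$ or $r$ is bounded and preserves divisibility. A term with $j+l$ integrations is therefore divisible by $t^{j+l}$, and its norm is at most
\[
C^l\,\frac{(j+l+1)R^{j+l}}{(j+l)!},
\]
where $C$ depends only on $x$ and $R$. The term with $l=0$ is $\sigma^je\,t^j/j!$, of norm $(j+1)R^j/j!$. Relative to this norm, all the other terms together are at most
\[
\sum_{l\ge1}(CR)^l\,\frac{j+l+1}{j+1}\,\frac{(j+m)!}{m!\,(j+l)!}
\le\frac1{j+1}\sum_{l\ge1}\frac{(l+1)(CR)^l}{m!}=\frac{C'}{j+1},\qquad m=\lfloor l/2\rfloor .
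\]
The vectors $\sigma^je\,t^j/j!$ form an orthogonal basis of $\cH$. Since $\sum(j+1)^{-2}<\infty$, the operator sending them to the $F_{j,e}$ is the identity plus a Hilbert--Schmidt operator. It is injective, because it preserves the lowest non-zero Taylor coefficient in $t$. By the Fredholm alternative it is onto.
\end{proof}

\section{Completeness of the multi-soliton, multi-positon, multi-negaton, and multi-periodic solutions}

For the seed $u_n=1$ we take $h_n=e^{-2t}$. If $\lambda\ne2$, the eigenfunctions are spanned by
\[
e^{-t\pm\xi},\qquad \lambda=2\cosh\kappa,\qquad \xi=\kappa n-t\sinh2\kappa .
\]
Here $\kappa>0$ for $\lambda>2$, and $\kappa=ik$ with $0<k<\pi/2$ for $0<\lambda<2$. A family in which both exponentials occur can be normalized to $\psi=2e^{-t}\cosh\zeta$, where $\zeta=\xi+\delta(\kappa)$ and $\delta$ is a complex phase. Let $\Lambda$ be a set of positive values of $\lambda$.

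\medskip\noindent{\bf Example 1.} Let $\cD_1(\Lambda)$ be the class of Darboux solutions with simple nodes $\lambda_j\in\Lambda$. They are the multi-solitons if $\Lambda\subset(2,\infty)$, and the multi-periodic solutions if $\Lambda\subset(0,2)$. Expanding the columns of $W_n$ gives
\begin{equation}\label{sol}
W_n=\mathrm{const}\cdot e^{-Nt}\sum_{\epsilon\in\{\pm1\}^N}V_\epsilon\,e^{\sum_j\epsilon_j\zeta_j},\qquad
V_\epsilon=\det\big[(1+e^{2\epsilon_j\kappa_j})^{-i}\big]_{i,j=1}^N .
\end{equation}

\medskip\noindent{\bf Example 2.} Let $\cD_2(\Lambda)$ be the class with double nodes $\lambda_j\in\Lambda$. They are the multi-negatons if $\Lambda\subset(2,\infty)$, and the multi-positons if $\Lambda\subset(0,2)$. From \eqref{w},
\[
\omega_n(e^{-t+\xi},e^{-t+\xi'})=\frac{e^{\xi+\xi'}}{2\sinh(\kappa+\kappa')}.
\]
So these solutions are given by \eqref{utau} with $\tau_n=\det G$, where
\begin{equation}\label{G}
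\begin{aligned}
G_{jl}&=\frac{\sinh(\zeta_j+\zeta_l)}{\sinh(\kappa_j+\kappa_l)}+\frac{\sinh(\zeta_j-\zeta_l)}{\sinh(\kappa_j-\kappa_l)}\quad(j\ne l),\\
G_{jj}&=\frac{\sinh2\zeta_j}{\sinh2\kappa_j}+\eta_j+c_j,\qquad \eta_j=n-2t\cosh2\kappa_j .
\end{aligned}
\end{equation}
Each node carries two free complex constants: the value $\delta_j$ of its phase at $\kappa_j$, and the derivative $c_j$ of the phase there. Phases independent of $\kappa$, as in \cite{ZZ}, give $c_j=0$.

\medskip\noindent{\bf Example 3.} Let $\cD_\infty(\lambda_*)$ be the class with the single node $\lambda_*$, of arbitrary multiplicity. For $\lambda_*\neq2$ these are positons and negatons of higher order. At $\lambda_*=2$, the Taylor coefficients of the basis $e^{-t}\cosh\xi$, $e^{-t}\kappa^{-1}\sinh\xi$ are $e^{-t}$ times polynomials. So $\cD_\infty(2)$ consists of solutions rational in $n$ and $t$.

\medskip
Each class includes the seed, which has no nodes. We call a Darboux solution \emph{non-singular} if $W_n(t)\ne0$ for all $n\in\mathbb Z$ and $t\in\mathbb R$. Our main result is the following.

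\begin{theorem}\label{main}
Let $\lambda_*>0$. Let $\cD$ be $\cD_\infty(\lambda_*)$, or $\cD_1(\Lambda)$ or $\cD_2(\Lambda)$ for a set $\Lambda$ that accumulates at $\lambda_*$. Let $I$ be a compact interval and $M\ge1$. Suppose that smooth complex functions $u_n$ on $I$, $|n|\le M+1$, satisfy \eqref{V} for $|n|\le M$. Then for every integer $s\ge0$ and every $\varepsilon>0$ there is a non-singular $\hat u\in\cD$ with
\[
\max_{|n|\le M}\|\hat u_n-u_n\|_{C^s(I)}<\varepsilon .
\]
In particular, every $C^1$ solution of \eqref{CV} on $\mathbb Z\times(t_1,t_2)$ is a limit of non-singular members of $\cD$, locally uniformly with all time derivatives.
\end{theorem}

\begin{proof}
Choose $R$ with $I\subset(-R,R)$. Let $\cC$ be the closure in $\cH$ of the set of points that represent members of $\cD$. It contains $0$.

\emph{Step 1: if $x\in\cC$, then $T_\gamma x\in\cC$ for all $v$, all $K$ and all sufficiently small $\gamma$.} Since $T$ is continuous near $(x,v,0)$, it suffices to treat $\gamma\ne0$, points $x$ that represent some $u\in\cD$, and a dense set of vectors $v$. Let $D$ be the composition of the steps leading from the seed to $u$.

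For $\cD_1(\Lambda)$ and $\cD_2(\Lambda)$, apply Lemma \ref{realize}(b) with nodes in $\Lambda$ that tend to $\lambda_*$ and differ from the nodes of $u$. At such nodes every family of $u$ is the image under $D$ of a family of the seed. The new solutions therefore lie in $\cD$, and $T_\gamma x\in\cC$.

For $\cD_\infty(\lambda_*)$, let $u$ come from a seed family $\chi$ with multiplicity $m$, and complete $\chi$ to a holomorphic basis $(\chi,\tilde\chi)$. The family of Lemma \ref{realize} can be written as
\[
\psi=A_1(\mu)\,\frac{D\chi}{(\mu-\mu_*)^m}+A_2(\mu)\,D\tilde\chi
\]
with holomorphic $A_1,A_2$. We have $A_1(\mu_*)\ne0$ for all $v$ outside one line. For such $v$,
\[
\frac{\psi}{A_1}=\frac{D\chi^\sharp}{(\mu-\mu_*)^m},\qquad \chi^\sharp=\chi+\frac{A_2}{A_1}(\mu-\mu_*)^m\tilde\chi .
\]
The first $m$ steps with $\chi^\sharp$ coincide with those with $\chi$. By Lemma \ref{realize}(a), $T_\gamma x$ represents the solution generated by $\chi^\sharp$ with multiplicity $m+2K$.

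\emph{Step 2: $\cC=\cH$.} We use Edelstein's theorem \cite{Ed}: for a non-empty closed subset of a uniformly convex Banach space, the points that have a nearest point in the subset are dense. If $\cC\ne\cH$, there is thus a point $y\notin\cC$ with a nearest point $x\in\cC$. By Step 1,
\[
\|y-T_\gamma x\|\ge\|y-x\|\qquad\text{for all small }\gamma\in\mathbb C .
\]
Hence $y-x$ is orthogonal to $\partial_\gamma T_\gamma x|_{\gamma=0}$ for all $v$ and $K$. These vectors are the Taylor coefficients of \eqref{S}. Lemma \ref{complete} gives $y=x$, a contradiction.

\emph{Step 3: from two sites to the block $|n|\le M$.} Regard \eqref{V} for $|n|\le M$ as a finite system of differential equations with given inputs $u_{\pm(M+1)}$. Change its initial values slightly so that none is zero. The new solution is as close as we wish to the old one in $C^s(I)$, and its components never vanish. So we may assume that $u_n\ne0$ on $I$ for $|n|\le M$.

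The relation $u_{n-1}-u_{n+1}=\dot u_n/u_n$ then determines all these components from $(u_0,u_1)$. The dependence is continuous from a neighbourhood of $(u_0,u_1)$ in $C^{s+M}(I)$ to $C^s(I)$, and Darboux solutions obey the same relation. Choose smooth logarithms of $u_0$ and $u_1$, and approximate them by polynomials in $C^{s+M}(I)$. By Step 2, this pair of polynomials is a limit in $\cH$, hence in $C^{s+M}(I)$, of points representing members of $\cD$. We obtain $\hat u\in\cD$ satisfying the required estimate.

\emph{Step 4: removal of the singularities.} The seed is invariant under complex time shifts, so $\hat u(t+i\theta)$ belongs to $\cD$. The entire functions $W_n\not\equiv0$ have countably many zeros altogether. The shifted solution is therefore non-singular for all but countably many real $\theta$. For $|n|\le M$, the meromorphic function $\hat u_n$ is finite on $I$, so the estimate persists for small $\theta$.

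Finally, a $C^1$ solution on $\mathbb Z\times(t_1,t_2)$ is smooth by \eqref{V}. The last assertion follows by letting $M$, $s$ and $I$ increase.
\end{proof}

A non-singular solution need not be bounded. For three of the families we can require boundedness as well.

\begin{theorem}\label{bounded}
The solution $\hat u$ in Theorem \ref{main} can be chosen bounded on $\mathbb Z\times\mathbb R$ in each of the following cases:
\begin{itemize}
\item[(a)] multi-solitons, $\cD=\cD_1(\Lambda)$ with $\Lambda\subset(2,\infty)$;
\item[(b)] multi-negatons, $\cD=\cD_2(\Lambda)$ with $\Lambda\subset(2,\infty)$;
\item[(c)] multi-positons, $\cD=\cD_2(\Lambda)$ with $\Lambda$ an open subinterval of $(0,2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Start from the non-singular $\hat u$ of Theorem \ref{main}. Its determinants have no real zeros, so the estimate survives sufficiently small changes of its parameters. We may thus assume that both exponentials occur in every family, that $e^{2\delta_j}\notin\mathbb R$, and, for double nodes, that $\operatorname{Im}c_j\ne0$.

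Put $\varrho=|n|+|t|$. In each case we show, under open conditions on the parameters, that for large $\varrho$ the modulus of the determinant is comparable to a positive weight $P_n(t)$ with $P_{n+1}\asymp P_n$. Then $\hat u$ is bounded for large $\varrho$. A small imaginary time shift, as in Step 4, preserves the conditions and removes any real zeros in the remaining compact set.

(a) The linear forms $\xi_j$ are pairwise independent, because $\kappa^{-1}\sinh2\kappa$ is strictly increasing. So there is $\nu>0$ such that, at each point $(n,t)$, all indices except possibly one, $j_0$, satisfy $|\xi_j|\ge\nu\varrho$. Let $\epsilon_j$ be the sign of $\xi_j$ for $j\ne j_0$, and omit the index $j_0$. The sum in \eqref{sol} equals
\[
e^{\sum_{j\ne j_0}\epsilon_j\zeta_j}\big(Ae^{\zeta}+A'e^{-\zeta}+o(\cosh\xi)\big).
\]
Here $A,A'$ are among the $V_\epsilon$, which are real and non-zero by the Vandermonde formula. Since $e^{2\delta}$ and $1$ are independent over $\mathbb R$, we have $|Ae^\zeta+A'e^{-\zeta}|\asymp\cosh\xi$. We can take $P_n=e^{-Nt}\prod\cosh\xi_j$.

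(b) With the same notation, \eqref{G} gives
\[
\det G=e^{2\sum_{j\ne j_0}\epsilon_j\zeta_j}\big(Ae^{2\zeta}+A''\eta+A'e^{-2\zeta}+O(1)+o(\cosh2\xi)\big).
\]
The coefficients $A$ and $A'$ are the Cauchy determinants $\det[1/(2\sinh(\epsilon_j\kappa_j+\epsilon_l\kappa_l))]$ with $\epsilon_{j_0}=1$ and $\epsilon_{j_0}=-1$. The coefficient $A''$ is the same determinant with the index $j_0$ deleted. All three are real and non-zero.

For $\xi\ge0$ we have $|Ae^{2\zeta}+A''\eta|\asymp e^{2\xi}+|\eta|$, again because $e^{2\delta}\notin\mathbb R$, and $A'e^{-2\zeta}$ is bounded. The case $\xi\le0$ is symmetric. The forms $\xi$ and $\eta$ are independent, so $\cosh2\xi+|\eta|\to\infty$ as $\varrho\to\infty$. We can take $P_n=\prod(\cosh2\xi_j+|\eta_j|)$.

(c) Suppose first that
\begin{equation}\label{cond}
|\operatorname{Im}c_j|\,\sin2k_j>\sinh(2|\operatorname{Re}\delta_j|)\qquad\text{for all }j .
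\end{equation}
Then $\operatorname{Im}G_{jj}$ is bounded away from zero, and so $|G_{jj}|\asymp1+|\eta_j|$. The off-diagonal entries of $G$ are bounded. The forms $\eta_j$ are pairwise independent, so all but one of them have size $\asymp\varrho$. Every permutation other than the identity misses at least two diagonal entries. Hence
\[
\det G=\big(1+O(1/\varrho)\big)\prod_jG_{jj},
\]
and we can take $P_n=\prod(1+|\eta_j|)$.

To achieve \eqref{cond}, we split the nodes. Let $G^0$ be the matrix \eqref{G} with all $c_j=0$. Up to a constant factor, $\tau_n=\det(\Id+\Gamma G^0)$ with $\Gamma=\mathrm{diag}(1/c_j)$. Replace each triple $(k_j,\delta_j,c_j)$ by $L$ triples $(k_{jl},\delta_j,Lc_j)$, with distinct $k_{jl}$ near $k_j$. Since $\operatorname{Im}c_j\ne0$, condition \eqref{cond} holds for a sufficiently large fixed $L$. As $k_{jl}\to k_j$, the new normalized determinant converges, locally uniformly in complex $t$, to
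\[
\det\big(\Id+\Gamma G^0\otimes\Pi\big)=\det(\Id+\Gamma G^0),
\]
where $\Pi$ is the rank one projection whose $L^2$ entries all equal $1/L$. So the new solutions converge to $\hat u$.
\end{proof}

The constants $c_j$ were needed in \eqref{cond}. They are not needed for completeness.

\begin{theorem}\label{literal}
Let $\Lambda$ be an open subinterval of $(0,2)$ or of $(2,\infty)$. Theorem \ref{main} holds for the subclass of $\cD_2(\Lambda)$ with all $c_j=0$. Moreover, any member of this subclass becomes non-singular when the same number $z$ is added to all its phases $\delta_j$, for almost every $z\in\mathbb C$.
\end{theorem}

\begin{proof}
For the second assertion, $\tau_n(t)$ is a Laurent polynomial in $e^{2z}$. Its leading coefficient
\[
\det\big[e^{\zeta_j+\zeta_l}/(2\sinh(\kappa_j+\kappa_l))\big]
\]
never vanishes, by Cauchy's formula. As $t$ runs over $\mathbb R$ and $n$ over $\mathbb Z$, its roots sweep out countably many analytic arcs and points. This set has measure zero.

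For the first assertion, take a non-singular member of $\cD_2(\Lambda)$. As before, we may assume that it has the form \eqref{G} with all $c_j\ne0$. Replace $(\kappa_j,\delta_j,c_j)$ by the two triples $(\kappa_j,\delta_j,0)$ and $(\kappa_j+\theta,\delta_j+2c_j\theta,0)$, where $\theta$ is small and keeps the nodes in $\Lambda$. As $\theta\to0$, the diagonal block of this pair tends to
\[
\begin{pmatrix}G^0_{jj}&G^0_{jj}+2c_j\\ G^0_{jj}+2c_j&G^0_{jj}\end{pmatrix}.
\]
Outside the block, the two rows have the same limit, and so do the two columns. Pass to their half-sums and differences. The determinant then tends to $\prod_j(-4c_j)\det G$, so the solutions converge. A small generic $z$ makes them non-singular.
\end{proof}

\begin{corollary}\label{signals}
Let $f_0,f_1$ be arbitrary smooth complex functions on a compact interval $I$, and let $s\ge0$. Each class in Theorems \ref{main} and \ref{literal} contains non-singular solutions with $(\hat u_0,\hat u_1)$ arbitrarily close to $(f_0,f_1)$ in $C^s(I)$. In the cases of Theorem \ref{bounded} they can be chosen bounded.
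\end{corollary}

\begin{proof}
A smooth curve in $\mathbb C$ has measure zero. After adding small constants to $f_0$ and $f_1$, we may therefore assume that $u_0=f_0$, $u_1=f_1$ and $u_{-1}=u_1+\dot u_0/u_0$ have no zeros. Define $u_{\pm2}$ by \eqref{V}, and apply the theorems with $M=1$.
\end{proof}

We close with two remarks on the hypotheses.

First, suppose that $\Lambda$ is finite. Then $\hat u_0$, for $\hat u$ in $\cD_1(\Lambda)$ or $\cD_2(\Lambda)$, is a quotient of two elements of a fixed finite-dimensional space of entire functions. Normalizing the denominators and passing to a subsequence shows that every uniform limit is such a quotient too. So Corollary \ref{signals} fails for non-analytic signals. For $\Lambda$ contained in a compact subset of $(0,\infty)$, these two classes are therefore complete if and only if $\Lambda$ is infinite.

Second, the sign of $\alpha$ matters. For $\alpha\ge0$, the functions $a_n\pm\sqrt\alpha\,b_n$ are real solutions of \eqref{V}, and they cannot change sign in time. A non-singular multi-soliton of \eqref{CV} on the background $(1,0)$ then has $a_n>0$. It cannot approximate the solution $a_n=-1$, $b_n=0$.

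\section{Conclusions}

The multi-soliton, multi-positon, multi-negaton, multi-periodic and rational solutions of the coupled Volterra system with $\alpha<0$ each form a dense subset of all its solutions. The approximants are non-singular. For solitons, negatons and positons they can be chosen bounded on the whole space-time. Thus any local behaviour allowed by the equation already occurs, up to an arbitrarily small error, in a collision of solitons with nearly equal spectral parameters.

The proof gives no estimate of the number of Darboux steps needed, and the global bounds depend on the approximant. Theorem \ref{literal} proves the non-singularity observed numerically in \cite{ZZ} for almost every phase, but it does not decide the particular parameter values plotted there. Whether bounded multi-periodic or bounded rational solutions are complete is left open.

\end{document}
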